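\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\bM}{{\mathbf M}}
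\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ent}{{\mathrm H}}
\newcommand{\ent}{{\mathrm h}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\reel}{Re}

\begin{document}

\title[Correlations along deterministic sequences]{Correlations of multiplicative functions along deterministic sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis showed that the correlation estimates of Tao and of Tao and Ter\"av\"ainen remain valid when the multiplicative functions are composed with a deterministic and totally ergodic sequence. His deduction rests on the structure theory of Frantzikinakis and Host, and through it on the Host--Kra structure theorem and the Gowers uniformity of the primes. We give a direct deduction that needs none of these results and involves no nilsystems. Its tools are basic entropy inequalities, the Cauchy--Schwarz inequality, and an upper bound sieve.
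\end{abstract}

\maketitle

\section{Introduction and main results}
Write $\lambda(n):=(-1)^{\Omega(n)}$ for the Liouville function. The logarithmic form of Chowla's conjecture predicts that
$$
\lE_{m\in\N}\,\lambda(m+n_1)\cdots\lambda(m+n_\ell)=0
$$
for distinct $n_1,\ldots,n_\ell\in\N$. Tao~\cite{T16} proved this for $\ell=2$, and Tao and Ter\"av\"ainen~\cite{TT19} for odd $\ell$, in both cases for a large class of multiplicative functions. Frantzikinakis~\cite{F20} then showed that $\lambda$ can be replaced by $\lambda\circ a$ for any deterministic and totally ergodic sequence $a$, such as $a(n)=\lfloor n\sqrt2\rfloor$.

The passage from $\lambda$ to $\lambda\circ a$ in \cite{F20} depends on a deep disjointness theorem, whose proof takes up most of the two articles \cite{FH18,FH21}. Our aim is to carry out this passage, in the same generality, from first principles.

\subsection{Definitions and notation}
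We write $\UU$ for the closed unit disc, $\S$ for the unit circle, $\P$ for the primes, $[N]:=\{1,\ldots,N\}$, and $e(t):=e^{2\pi it}$. Functions with values in $\UU$ are called \emph{$1$-bounded}. Sequences on $\N$ are extended to $\Z$ by the value $1$. The symbol $\E_{n\in A}$ denotes the mean over a finite set $A$, and
$$
\lE_{n\in[M]}\,b(n):=\Big(\sum_{n\leq M}\frac1n\Big)^{-1}\sum_{n\leq M}\frac{b(n)}{n}.
$$
The limit as $M\to\infty$ is denoted by $\lE_{n\in\N}$, and the limit along a sequence of intervals $\bM=([M_k])_{k\in\N}$ with $M_k\to\infty$ by $\lE_{n\in\bM}$.

\begin{definition}
Let $f\colon\N\to\UU$ be multiplicative. For a Dirichlet character $\chi$, the notation $f\sim\chi$ means that
$\sum_{p\leq N}\frac1p\big(1-\reel(f(p)\overline{\chi(p)})\big)=o(\log\log N)$.
We call $f$ \emph{strongly aperiodic} if for every Dirichlet character $\chi$
$$
\lim_{N\to\infty}\,\min_{|t|\leq N}\sum_{p\leq N}\frac{1-\reel(f(p)\chi(p)p^{-it})}{p}=\infty.
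$$
\end{definition}

\subsection{Correlations along deterministic sequences}
We keep the terminology of \cite{F20}. F-systems are recalled in Section~\ref{SS:Furst}.

\begin{definition}
A sequence $w\colon\N\to\UU$ is \emph{deterministic} if each of its F-systems has zero entropy, and \emph{totally ergodic} if each of them is totally ergodic. A sequence $a\colon\N\to\N$ is given either name when it is strictly increasing, the set $a(\N)$ has positive density, and the indicator of this set has the corresponding property.
\end{definition}

The result we reprove is \cite[Theorem~1.1]{F20}.

\begin{theorem}\label{T:main}
Let $a\colon\N\to\N$ be deterministic and totally ergodic, let $f_1,\ldots,f_\ell\colon\N\to\UU$ be multiplicative, and let $n_1,\ldots,n_\ell\in\N$. Assume one of the following:
\begin{enumerate}[(i)]
\item $f_1\cdots f_\ell\nsim\chi$ for every Dirichlet character $\chi$;
\item $\ell=2$, $n_1\neq n_2$, and $f_1$ or $f_2$ is strongly aperiodic.
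\end{enumerate}
Then
$$
\lE_{m\in\N}\prod_{j=1}^\ell f_j(a(m+n_j))=0.
$$
\end{theorem}

Like \cite{F20}, we start from the known case $a(n)=n$ (Theorem~\ref{T:TT} below). The difficulty lies in the next statement, which we prove in full.

\begin{theorem}\label{T:weights}
Let $w\colon\N\to\{0,1\}$ be deterministic and totally ergodic, let $f_1,\ldots,f_\ell\colon\N\to\UU$ be multiplicative, and let $h_1,\ldots,h_\ell\in\N$. Then, as $M\to\infty$,
\begin{equation}\label{E:weights}
\lE_{n\in[M]}\,w(n)\prod_{j=1}^\ell f_j(n+h_j)-\lE_{n\in[M]}\,w(n)\cdot\lE_{n\in[M]}\prod_{j=1}^\ell f_j(n+h_j)\to0.
\end{equation}
\end{theorem}

\begin{remarks}
$\bullet$ Theorem~\ref{T:weights} follows from the work of Frantzikinakis and Host \cite{FH18,FH21}, so only its proof is new. Their proof, the only earlier one that we know of, realizes an F-system as a factor of a system of arithmetic progressions with prime steps, and identifies the ergodic components of the latter. This takes the Host--Kra structure theorem~\cite{HK05}, the Gowers uniformity of the von Mangoldt function \cite{GT10,GT12,GTZ12}, the theory of progressions in nilmanifolds and, for general complex valued functions, the main theorem of \cite{TT19}. Our proof of Theorem~\ref{T:weights} uses none of these.

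$\bullet$ Nilsequences are still present in the proof of the quoted case $a(n)=n$ under assumption (i). Under assumption (ii) they are now absent from the quoted results as well.

$\bullet$ The results of \cite{F20} on independent sequences are separate from Theorem~\ref{T:main}, and we do not consider them.
\end{remarks}

\subsection{Proof strategy}
Sorting the integers $m$ by the gaps $a(m+n_j)-a(m)$ reduces Theorem~\ref{T:main} to Theorem~\ref{T:weights}. For the latter, we regard $w$ and the $f_j$ as stationary processes and establish two properties.

The first is that the $f_j$ produce no irrational eigenvalue. If $e(\alpha)$ were one, Tao's entropy decrement argument would show that for most primes $p$ the sequence $\prod_jf_j(n+ph_j)$ correlates with an eigenfunction of eigenvalue $e(\alpha/p)$. By Cauchy--Schwarz, such a correlation can occur for only $O(N^{1-c})$ integers up to $N$, and there are more primes than that. Because of this power saving we need to know nothing about how the primes are distributed.

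The second concerns the best prediction of $f_j(n)$ from the past. An almost optimal predictor stays almost optimal when its time variable is dilated by a typical prime, so by the Pythagorean theorem it hardly changes. The best prediction is therefore approximated by multiple ergodic averages along primes, and this places it in a factor that is independent of $w$. Since $w$ has zero entropy, the prediction error contributes nothing.

Several ideas are borrowed. The two properties are modelled on those of strongly stationary systems found by Jenvey~\cite{J97} and Frantzikinakis~\cite[Theorem~5.7]{F04}. In particular, the idea of taking repeated differences of $\alpha/d$ is Jenvey's, and is also used in \cite{FH18}. Lemma~\ref{L:dilation} is a twisted variant of \cite[Theorem~3.6]{TT19}; compare McNamara~\cite{M20} for the use of Pinsker's inequality in this context. Lemma~\ref{L:box} is a generalized von Neumann inequality of the kind used in \cite{FHK07}, and such inequalities are combined with sieve bounds in \cite{F22}. Lemma~\ref{L:factor} is a form of Furstenberg's theory of distal and weakly mixing extensions \cite{Fu67,Fu77}, proved in the spirit of \cite{T06}. Zero entropy is exploited as in the ergodic proof that Chowla's conjecture implies Sarnak's \cite{AKLR17}.

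\section{Background in ergodic theory and number theory}

\subsection{Measure preserving systems}\label{SS:mps}
A \emph{system} $(X,\mu,T)$ is a Lebesgue probability space with an invertible measure preserving map; it need not be ergodic. We write $T^nF:=F\circ T^n$. A \emph{factor} is a $T$-invariant sub-$\sigma$-algebra, taken modulo null sets. An eigenvalue $e(\alpha)$ is called \emph{irrational} if $\alpha\notin\Q$. We use two textbook facts, for which see \cite{G03}.

By the Koopman--von Neumann decomposition, if $\CY$ is a totally ergodic factor, then the space of zero mean functions in $L^2(\CY)$ is the closed span of eigenfunctions with irrational eigenvalues and of functions $Y$ with
\begin{equation}\label{E:wm}
\lim_{L\to\infty}\E_{t,t'\in[L]}\,|\langle T^{-t}Y,T^{-t'}Y\rangle|=0.
\end{equation}

Next, let $\xi,\eta$ be finite valued random variables, $\xi^-:=\sigma(T^n\xi\colon n<0)$, and $\CY$ the factor generated by $\eta$. Denote Shannon entropy by $\Ent$ and the entropy of a process by $\ent$. Pinsker's formula states that $\ent(\xi\vee\eta)=\ent(\eta)+\Ent(\xi\,|\,\xi^-\vee\CY)$. If $\ent(\eta)=0$, it gives $\Ent(\xi\,|\,\xi^-\vee\CY)\geq\ent(\xi)=\Ent(\xi\,|\,\xi^-)$. So equality holds, which means that
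\begin{equation}\label{E:pinsker}
\E(\phi(\xi)\,|\,\xi^-\vee\CY)=\E(\phi(\xi)\,|\,\xi^-)\quad\text{for every function }\phi.
\end{equation}

\subsection{Furstenberg systems}\label{SS:Furst}
A countable family $b=(b_i)_{i\in I}$ of $1$-bounded sequences is a point of $X:=(\UU^I)^\Z$. Let $T$ be the shift on $X$. If the measures $\lE_{n\in[M_k]}\delta_{T^nb}$ have a weak-star limit $\mu$, then $(X,\mu,T)$ is the \emph{F-system} of the family on $\bM$. The limit always exists after passing to a subsequence of $\bM$. We say that the function $B_i(x):=x_i(0)$ \emph{represents} $b_i$. The integral of a continuous function of the $T^hB_i$ is then the average $\lE_{n\in\bM}$ of the same function of the $b_i(n+h)$.

Logarithmic averages are used because, for bounded $b$ and fixed $d\in\N$,
\begin{equation}\label{E:scale}
\lE_{n\in[M]}\,b(dn)=\lE_{n\in[M]}\,d\,\one_{d\mid n}\,b(n)+o(1).
\end{equation}

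\subsection{Multiplicative functions and primes}
The following is \cite[Corollary~1.6]{TT19} in case (i) and \cite[Corollary~1.5]{T16} in case (ii). It is used only in Section~\ref{SS:gaps}.

\begin{theorem}\label{T:TT}
If the multiplicative functions $f_1,\ldots,f_\ell\colon\N\to\UU$ and the shifts $n_1,\ldots,n_\ell\in\N$ satisfy assumption {\rm(i)} or {\rm(ii)} of Theorem~\ref{T:main}, then $\lE_{m\in\N}\prod_{j=1}^\ell f_j(m+n_j)=0$.
\end{theorem}

We call a set of primes \emph{thin} if the sum of its reciprocals converges. About the primes we need only the estimate $\sum_{p\leq N}1/p=\log\log N+O(1)$ and the standard sieve bound
\begin{equation}\label{E:sieve}
\#\big\{(d,m)\in\Z\times\Z^s\colon d+\omega\cdot m\in\P\cap[N]\text{ for all }\omega\in\{0,1\}^s\big\}\ll_s\frac{N^{s+1}}{(\log N)^{2^s}}.
\end{equation}
To get \eqref{E:sieve}, sift $[-N,N]^{s+1}$ by the primes $q\leq z:=N^{1/10}$, using Selberg's sieve \cite[Chapter~6]{IK04}. Modulo $q$ the forms $d+\omega\cdot m$ define $2^s$ distinct hyperplanes, whose union misses $(1,0,\ldots,0)$ and has density $2^s/q+O_s(q^{-2})$. The points where some form takes a value in $[1,z]$ add only $O_s(zN^s)$ to the count.

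\section{Reduction to ergodic statements}

\subsection{Proof of Theorem~\ref{T:main} assuming Theorem~\ref{T:weights}}\label{SS:gaps}
Let $\delta>0$ be the density of $A:=a(\N)$, so that $m/a(m)\to\delta$. For $h\in\N^\ell$ let $w_h$ be the indicator of the set
$$
\{a(m)\colon m\in\N,\ a(m+n_j)=a(m)+h_j\text{ for }j=1,\ldots,\ell\}.
$$
These sets are disjoint, and $w_h(n)$ is a fixed function of $\one_A(n),\ldots,\one_A(n+\max_jh_j)$. So every F-system of $w_h$ is a factor of an F-system of $\one_A$, and $w_h$ is deterministic and totally ergodic. In case (ii) we have $w_h=0$ unless $h_1\neq h_2$. In both cases, Theorems~\ref{T:weights} and \ref{T:TT} give
\begin{equation}\label{E:each}
\lE_{n\in\N}\,w_h(n)\prod_{j=1}^\ell f_j(n+h_j)=0\quad\text{for all }h\in\N^\ell.
\end{equation}

Let $r:=\max_jn_j$ and $L\in\N$. Since $\sum_{m\leq M}(a(m+r)-a(m))\leq r\,a(M+r)=O(M)$, only $O(M/L)$ integers $m\leq M$ satisfy $a(m+r)-a(m)>L$. We discard these using partial summation, and substitute $n=a(m)$ in the other terms. This gives
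\begin{multline*}
\sum_{m\leq M}\frac1m\prod_{j=1}^\ell f_j(a(m+n_j))\\
=\frac1\delta\sum_{h\in[L]^\ell}\ \sum_{n\leq a(M)}\frac{w_h(n)}{n}\prod_{j=1}^\ell f_j(n+h_j)+O\Big(\frac{\log M}{L}\Big)+o(\log M).
\end{multline*}
By \eqref{E:each} every inner sum is $o(\log M)$. Divide by $\log M$, let $M\to\infty$, and then let $L\to\infty$.\qed

\subsection{Setup}\label{SS:setup}
It is enough to prove Theorem~\ref{T:weights} when all $f_j$ take values in $\S$. To see this we randomize, much as in \cite{T16}. We may assume that no $f_j$ is identically zero. Independently for each $j$ and each prime power $q$, pick a random point $\tilde f_j(q)\in\S$ with expectation $f_j(q)$, and extend $\tilde f_j$ multiplicatively. Then $\prod_j\tilde f_j(n+h_j)$ has expectation $\prod_jf_j(n+h_j)$. By bounded convergence, \eqref{E:weights} for the $\tilde f_j$ implies \eqref{E:weights} for the $f_j$. Multiplying together functions that have the same shift, we may also assume that $h_1<\cdots<h_\ell$.

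Fix an F-system $(X,\mu,T)$ of $f_1,\ldots,f_\ell,w$ on some $\bM$, and let $F_1,\ldots,F_\ell,W$ represent these sequences. As every sequence of intervals has a subsequence on which an F-system exists, our task is to show that
\begin{equation}\label{E:goal}
\int W\prod_{j=1}^\ell T^{h_j}F_j\,d\mu=\int W\,d\mu\cdot\int\prod_{j=1}^\ell T^{h_j}F_j\,d\mu.
\end{equation}
Let $\CX$ be the factor generated by $F_1,\ldots,F_\ell$. Let $\CY$ be the factor generated by $W$; it is totally ergodic and has zero entropy. We set
$$
\CX_{<k}:=\sigma(T^nF_j\colon n<k,\ j\in[\ell]),\qquad \wh F_j:=\E(F_j\,|\,\CX_{<0}).
$$
A \emph{monomial} is a product $\prod_{i=1}^sT^{k_i}G_i$, where $s\geq1$, $k_i\in\Z$, and each $G_i$ is one of the $F_j$ or $\overline{F_j}$. A \emph{polynomial} is a linear combination of monomials. Since $F_1\overline{F_1}=1$, polynomials are dense in $L^2(\CX)$. Likewise, those with all $k_i<0$ are dense in $L^2(\CX_{<0})$.

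Here are the two properties announced in the introduction. The first serves only to prove the second.

\begin{proposition}\label{P:spectrum}
The factor $\CX$ has no irrational eigenvalue.
\end{proposition}

\begin{proposition}\label{P:prediction}
There is a factor $\CD\subset\CX$, independent of $\CY$, such that each $\wh F_j$ is measurable with respect to $\CD$, and also with respect to $\CX_{<k}$ for every $k\in\Z$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:weights} assuming Proposition~\ref{P:prediction}]
Apply \eqref{E:pinsker} with $\eta:=W$, letting $\xi$ run through nested finite discretizations of $(F_1,\ldots,F_\ell)$ with mesh tending to $0$. By martingale convergence,
\begin{equation}\label{E:past}
\E(F_j\,|\,\CX_{<0}\vee\CY)=\wh F_j,\qquad j\in[\ell].
\end{equation}
Let $Y$ be either $W$ or $1$. In the integral $\int Y\prod_jT^{h_j}F_j\,d\mu$ we replace $F_j$ by $\wh F_j$ for $j=\ell,\ell-1,\ldots,1$ in turn. At step $j$ the other terms are $Y$, the $T^{h_i}F_i$ with $i<j$, and the $T^{h_i}\wh F_i$ with $i>j$. All are measurable with respect to $\CX_{<h_j}\vee\CY$, the last ones by Proposition~\ref{P:prediction}. So by \eqref{E:past} the integral does not change. Since $\CD$ and $\CY$ are independent, we arrive at
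$$
\int Y\prod_{j=1}^\ell T^{h_j}F_j\,d\mu=\int Y\,d\mu\cdot\int\prod_{j=1}^\ell T^{h_j}\wh F_j\,d\mu.
$$
Comparing the two choices of $Y$ gives \eqref{E:goal}.
\end{proof}

\section{Proof of the result about eigenvalues}

\subsection{Dilation by primes}\label{SS:dilation}
In this subsection we work in an auxiliary F-system. Let $g_1,\ldots,g_s\colon\N\to\S$ be multiplicative and $k_1,\ldots,k_s\in\Z$. Let $\alpha$ be zero or irrational, and let $v\colon\N\to\UU$ satisfy
\begin{equation}\label{E:v}
\lE_{n\in\bM}\,|v(n+1)-e(\alpha)v(n)|=0.
\end{equation}
For $d\in\N$ put $v_d(n):=v(\lfloor n/d\rfloor)\,e(\alpha\{n/d\})$, so that $v_d(dn)=v(n)$. After passing to a subsequence of $\bM$, we form the F-system of the $g_i$, all the $v_d$, and all the sequences $e(n/p)$ with $p\in\P$. Let these be represented by $G_i$, $V_d$, and $e(r_p/p)$, where $r_p$ takes values in $\Z/p\Z$. The difference $v_d(n+1)-e(\alpha/d)v_d(n)$ vanishes unless $n+1=d(m+1)$ for some $m$, and then it equals $v(m+1)-e(\alpha)v(m)$. So by \eqref{E:scale} and \eqref{E:v} we have, almost everywhere,
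\begin{equation}\label{E:eigen}
TV_d=e(\alpha/d)\,V_d,\qquad Tr_p=r_p+1.
\end{equation}
We define
$$
c(d):=\lE_{n\in\bM}\,v_d(n)\prod_{i=1}^sg_i(n+dk_i)=\int V_d\prod_{i=1}^sT^{dk_i}G_i\,d\mu.
$$

\begin{lemma}\label{L:dilation}
For every $\varepsilon>0$, all primes $p$ outside a thin set satisfy
$$
|c(p)-g_1(p)\cdots g_s(p)\,c(1)|\leq\varepsilon.
$$
\end{lemma}

\begin{proof}
We have $g_i(p)g_i(n+k_i)=g_i(pn+pk_i)$ unless $p\mid n+k_i$. Hence \eqref{E:scale} gives
$$
g_1(p)\cdots g_s(p)\,c(1)=\int p\,\one_{r_p=0}\,V_p\prod_{i=1}^sT^{pk_i}G_i\,d\mu+O(s/p).
$$
Choose finite valued $1$-bounded functions $G_i'$ with $|G_i-G_i'|\leq\varepsilon/(4s)$, and let $\Theta_p:=V_p\prod_iT^{pk_i}G'_i$. Since $\int|p\,\one_{r_p=0}-1|\,d\mu\leq2$, it suffices to prove that
\begin{equation}\label{E:sum}
\sum_{p\in\P}\frac1p\,\Big|\int(p\,\one_{r_p=0}-1)\,\Theta_p\,d\mu\Big|^2<\infty.
\end{equation}

Let $\CR_t$ be the $\sigma$-algebra generated by all the $V_d$ and by the $r_p$ with $p\leq t$. By \eqref{E:eigen} it is a factor. Take a finite product of the $V_d$ and their conjugates, and multiply it by a non-trivial character of finitely many $r_p$. The map $T$ multiplies the result by $e(q\alpha+q')$ for some $q\in\Q$ and $q'\in\Q\setminus\Z$. This number is not $1$, so the result has integral zero. It follows that $r_p$ is uniformly distributed and independent of $\CR_{p-1}$.

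Let $K:=1+\max_i|k_i|$, and for $j\geq0$ put
$$
\xi_j:=(T^nG_i')_{i\in[s],\,-K2^j\leq n<K2^j},\qquad E_j:=2^{-j}\,\Ent(\xi_j\,|\,\CR_{2^j}).
$$
For a prime $p\in(2^j,2^{j+1}]$ let $\CG_p:=\sigma(\xi_{j+1})\vee\CR_{p-1}$ and
$$
I_p:=\Ent(\xi_{j+1}\,|\,\CR_{p-1})-\Ent(\xi_{j+1}\,|\,\CR_p)=\log p-\Ent(r_p\,|\,\CG_p),
$$
where the equality is the symmetry of conditional mutual information. As $\xi_{j+1}$ consists of two translates of $\xi_j$ and $\CR_{2^j}$ is invariant,
$$
\sum_{2^j<p\leq2^{j+1}}I_p=\Ent(\xi_{j+1}\,|\,\CR_{2^j})-\Ent(\xi_{j+1}\,|\,\CR_{2^{j+1}})\leq2^{j+1}(E_j-E_{j+1}).
$$
Dividing by $2^j$ and summing over $j$, we get $\sum_pI_p/p\leq2E_0<\infty$.

For $0\leq n<p$ the function $T^n\Theta_p$ is $1$-bounded and $\CG_p$-measurable. So the invariance of $\mu$ gives
\begin{align*}
\Big|\int(p\,\one_{r_p=0}-1)\,\Theta_p\,d\mu\Big|&=\Big|\sum_{n=0}^{p-1}\int\Big(\one_{r_p=-n}-\frac1p\Big)\,T^n\Theta_p\,d\mu\Big|\\
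&\leq\int\sum_{n=0}^{p-1}\Big|\mu(r_p=-n\,|\,\CG_p)-\frac1p\Big|\,d\mu\leq\sqrt{2I_p}.
\end{align*}
The last step uses Jensen's inequality and Pinsker's inequality, by which a probability vector $\pi$ of length $p$ satisfies $\sum_n|\pi_n-1/p|\leq\sqrt{2(\log p-\Ent(\pi))}$. This proves \eqref{E:sum}.
\end{proof}

\subsection{A Cauchy--Schwarz estimate}
Let $\mathcal C$ denote complex conjugation and $|b|$ the sum of the coordinates of a vector $b$. We write $\E^*_m$ for the average over $m=b'-b$, where $b$ and $b'$ range independently over $[N]^s$.

\begin{lemma}\label{L:box}
Let $G_1,\ldots,G_s$ be $1$-bounded functions on a system and $k_1,\ldots,k_s\in\Z$. Let $u_d$, $d\in\Z$, be bounded functions with $u_d=0$ for $d\notin[N]$. Then
$$
\Big|\E_{d\in[N]}\int u_d\prod_{i=1}^sT^{dk_i}G_i\,d\mu\Big|^{2^s}\ll_s
\E^*_m\,\E_{d\in[N]}\Big|\int\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}\,T^{-\sum_i\omega_ik_im_i}u_{d+\omega\cdot m}\,d\mu\Big|.
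$$
\end{lemma}

\begin{proof}
For each $b\in[N]^s$, substitute $d=t+|b|$ and compose the integrand with $T^{-k\cdot b}$. The average on the left becomes
$$
(s+1)\,\E_{-sN<t\leq N}\int\E_{b\in[N]^s}\,\phi(b)\prod_{i=1}^s\psi_i(b)\,d\mu,
$$
where $\phi(b):=T^{-k\cdot b}u_{t+|b|}$ and $\psi_i(b):=T^{(t+|b|)k_i-k\cdot b}G_i$. The function $\psi_i(b)$ is $1$-bounded and does not depend on $b_i$. So $s$ applications of the Cauchy--Schwarz inequality give, at every point of the space,
$$
\Big|\E_{b\in[N]^s}\,\phi(b)\prod_{i=1}^s\psi_i(b)\Big|^{2^s}\leq\E_{b,b'\in[N]^s}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}\phi(b_1+\omega_1m_1,\ldots,b_s+\omega_sm_s),
$$
where $m=b'-b$. Integrate, average over $t$, and use H\"older's inequality. Finally, compose with $T^{k\cdot b}$ and return to the variable $d=t+|b|$, noting that only $d\in[N]$ contributes.
\end{proof}

\subsection{Proof of Proposition~\ref{P:spectrum}}
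Let $\alpha$ be irrational and let $P$ be the orthogonal projection of $L^2(\CX)$ onto the eigenspace of $e(-\alpha)$. It suffices to show that $P\Psi=0$ for every monomial $\Psi=\prod_{i=1}^sT^{k_i}G_i$. Let $\psi(n)=\prod_ig_i(n+k_i)$ be the corresponding sequence, where each $g_i$ is one of the $f_j$ or $\overline{f_j}$.

We first turn the eigenfunction into a sequence. Put $v^{(j)}(n):=\E_{t\in[j]}\,e(-t\alpha)\overline{\psi(n+t)}$. Then $|v^{(j)}(n+1)-e(\alpha)v^{(j)}(n)|\leq2/j$, and the mean ergodic theorem gives
$$
\lE_{n\in\bM}\,v^{(j)}(n)\psi(n)=\big\langle\Psi,\E_{t\in[j]}\,e(t\alpha)T^t\Psi\big\rangle\to\norm{P\Psi}_2^2\quad\text{as }j\to\infty.
$$
Replace $\bM$ by a subsequence $([M_j])_{j\in\N}$ so sparse that $\log M_{j-1}=o(\log M_j)$ and $\lE_{n\in[M_j]}\,v^{(j)}(n)\psi(n)\to\norm{P\Psi}_2^2$. Define $v:=v^{(j)}$ on $(M_{j-1},M_j]$, where $M_0:=0$. Then \eqref{E:v} holds, and in the notation of Section~\ref{SS:dilation} we have $c(1)=\norm{P\Psi}_2^2$.

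In the auxiliary system of that subsection, apply Lemma~\ref{L:box} with $u_d:=\theta_dV_d$ for $d\in[N]$, where $\theta_d\in\S$ and $\theta_dc(d)=|c(d)|$. The integrand on the right vanishes unless all $d+\omega\cdot m$ lie in $[N]$. In that case, by \eqref{E:eigen}, the map $T$ multiplies it by $e(q\alpha)$, where
$$
q=\sum_{\omega\in\{0,1\}^s}\frac{(-1)^{|\omega|}}{d+\omega\cdot m}=\int_0^1x^{d-1}\prod_{i=1}^s(1-x^{m_i})\,dx.
$$
If no $m_i$ is zero, the last integrand has constant non-zero sign on $(0,1)$. Then $q$ is a non-zero rational, $e(q\alpha)\neq1$, and the term of Lemma~\ref{L:box} indexed by $(d,m)$ is zero. The remaining $m$ have total weight at most $s/N$. Therefore
$$
\E_{d\in[N]}\,|c(d)|\ll_sN^{-1/2^s},\qquad\text{and so}\qquad\sum_{d\in\N}\frac{|c(d)|}{d}<\infty.
$$
If $c(1)\neq0$, then Lemma~\ref{L:dilation} gives $|c(p)|\geq|c(1)|/2$ outside a thin set, which contradicts $\sum_p1/p=\infty$. Hence $P\Psi=0$.\qed

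\section{Proof of the result about prediction}
We return to the system of Section~\ref{SS:setup} and write $\Delta_nU:=U\cdot T^n\overline U$.

\subsection{A maximal independent factor}
By Zorn's lemma there is a factor $\CD\subset\CX$ that is maximal among those independent of $\CY$. We fix it for the rest of the article.

\begin{lemma}\label{L:factor}
Every $1$-bounded $\CX$-measurable function $U$ satisfies
$$
\limsup_{N\to\infty}\E_{|n|\leq N}\norm{\E(\Delta_nU\,|\,\CD)}_1\leq\norm{\E(U\,|\,\CD)}_1.
$$
\end{lemma}

\begin{proof}
Call a function \emph{dual} if it is a weak limit in $L^2$, along some sequence $N\to\infty$, of averages $\E_{|n|\leq N}\,D_n\,T^nV$, where $V\in L^\infty(\CX)$ and $D_n\in L^\infty(\CD)$, $n\in\Z$, are $1$-bounded. We claim that dual functions are $\CD$-measurable. This implies the lemma: choose $D_n$ so that $\norm{\E(\Delta_nU\,|\,\CD)}_1=\int U\,D_n\,T^n\overline U\,d\mu$. By weak compactness the $\limsup$ equals $\int U\phi\,d\mu$ for some dual function $\phi$, and by the claim this is $\int\E(U\,|\,\CD)\,\phi\,d\mu\leq\norm{\E(U\,|\,\CD)}_1$.

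The set of dual functions is preserved by $T^{\pm1}$ and by conjugation, and it contains the unit ball of $L^\infty(\CD)$. So it generates a factor between $\CD$ and $\CX$. By maximality, the claim follows if this factor is independent of $\CY$. For that, it suffices to show that
\begin{equation}\label{E:dual}
\int Y\,\phi_1\cdots\phi_r\,d\mu=0
\end{equation}
for all dual functions $\phi_1,\ldots,\phi_r$ and all $Y\in L^2(\CY)$ of zero mean.

If $Y$ is an eigenfunction with an irrational eigenvalue, then $\E(Y\,|\,\CX)$ satisfies the same eigenvalue equation. It vanishes by Proposition~\ref{P:spectrum}, and \eqref{E:dual} holds. By Section~\ref{SS:mps} we may thus assume that $Y$ satisfies \eqref{E:wm}. Expanding the $\phi_i$ one at a time, we see that the integral in \eqref{E:dual} is an iterated limit, as $N_1,\ldots,N_r\to\infty$ along suitable sequences, of
$$
\E_{|n_1|\leq N_1,\ldots,|n_r|\leq N_r}\int Y\,D_n\,V_n\,d\mu,\qquad D_n:=\prod_{i=1}^rD_{i,n_i},\quad V_n:=\prod_{i=1}^rT^{n_i}V_i.
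$$
Fix $L\in\N$. The limit is unchanged if we replace $n$ by $n+t:=(n_1+t,\ldots,n_r+t)$ and average over $t\in[L]$. Since $V_{n+t}=T^tV_n$, for every $n$ we have
$$
\Big|\E_{t\in[L]}\int Y\,D_{n+t}\,T^tV_n\,d\mu\Big|^2\leq\norm{\E_{t\in[L]}\,T^{-t}Y\cdot T^{-t}D_{n+t}}_2^2\leq\E_{t,t'\in[L]}\,|\langle T^{-t}Y,T^{-t'}Y\rangle|.
$$
In the last step we expanded the square and used the independence of $\CD$ and $\CY$. Letting $L\to\infty$ gives \eqref{E:dual}.
\end{proof}

\subsection{Averages along primes}

\begin{lemma}\label{L:primes}
Let $U,G_1,\ldots,G_s\in L^\infty(\CX)$ be $1$-bounded, with $\E(U\,|\,\CD)=0$, and let $k_1,\ldots,k_s$ be non-zero integers. Then
$$
\lim_{N\to\infty}\frac{\log N}{N}\sum_{p\leq N}\Big|\int U\prod_{i=1}^sT^{pk_i}G_i\,d\mu\Big|=0.
$$
\end{lemma}

\begin{proof}
Denote the quantity under the limit by $S_N$. Let $\nu(m)$ be the number of $d$ such that $d+\omega\cdot m\in\P\cap[N]$ for all $\omega\in\{0,1\}^s$. Lemma~\ref{L:box}, with $u_d:=\theta_d\,(\log N)\,\one_{\P\cap[N]}(d)\,U$ for suitable $\theta_d\in\S$, gives
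$$
S_N^{2^s}\ll_s\frac{(\log N)^{2^s}}{N}\,\E^*_m\,\nu(m)\,\Big|\int\Delta_{-k_sm_s}\cdots\Delta_{-k_1m_1}U\,d\mu\Big|.
$$
We have $\E_m^*\,\nu(m)^2\leq N^{-s}\sum_m\nu(m)^2$, and the last sum is the count in \eqref{E:sieve} with $s+1$ in place of $s$. So by Cauchy--Schwarz $S_N^{2^{s+1}}\ll_sQ(N,\ldots,N)$, where
$$
Q(N_1,\ldots,N_s):=\E_{b,b'\in[N_1]\times\cdots\times[N_s]}\Big|\int\Delta_{k_s(b_s-b_s')}\cdots\Delta_{k_1(b_1-b_1')}U\,d\mu\Big|^2.
$$

Next we shorten the averages. The operators $\Delta_n$ commute. So, with the other variables fixed, the average over $b_i,b_i'$ has the form
$$
\E_{b_i,b_i'\in[N_i]}\,|\langle T^{-k_ib_i}V,T^{-k_ib'_i}V\rangle|^2=\norm{\E_{n\in[N_i]}(T\times T)^{-k_in}(V\otimes\overline V)}^2_{L^2(\mu\times\mu)}
$$
with $V$ $1$-bounded. Cutting $[N_i]$ into blocks of length $L_i$, we see that this exceeds the same expression for $[L_i]$ by at most $2L_i/N_i$. Treating each coordinate in turn, we get for all $L_1,\ldots,L_s\in\N$
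\begin{align*}
\limsup_{N\to\infty}Q(N,\ldots,N)&\leq Q(L_1,\ldots,L_s)\\
&\ll_{k_1,\ldots,k_s}\E_{|n_1|\leq|k_1|L_1}\cdots\E_{|n_s|\leq|k_s|L_s}\norm{\E(\Delta_{n_s}\cdots\Delta_{n_1}U\,|\,\CD)}_1.
\end{align*}
The second bound holds because $k_i\neq0$, so that $k_i(b_i-b_i')$ takes each value with probability at most $1/L_i$. Now let $L_s\to\infty$, then $L_{s-1}\to\infty$, and so on. At each stage Lemma~\ref{L:factor} removes one operator $\Delta_{n_i}$, and we are left with $\norm{\E(U\,|\,\CD)}_1=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:prediction}}
Given an expression of a polynomial $\Psi$ and a prime $p$, let $\Psi_p$ be obtained by substituting $\overline{f_j(p)}\,T^{pn}F_j$ for each $T^nF_j$, and the conjugate for each $T^n\overline{F_j}$. Apply Lemma~\ref{L:dilation} to each monomial, with $\alpha=0$ and $v=1$. It shows that for every $\varepsilon>0$
\begin{equation}\label{E:stationary}
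\Big|\int\Psi_p\,d\mu-\int\Psi\,d\mu\Big|\leq\varepsilon^2\quad\text{for all $p$ outside a thin set.}
\end{equation}

Fix $j\in[\ell]$ and $\varepsilon>0$. Choose a polynomial $\Phi$ that involves only negative shifts and satisfies $\norm{\wh F_j-\Phi}_2\leq\varepsilon$. For $\Psi:=|F_j-\Phi|^2$, the estimate \eqref{E:stationary} yields
$$
\norm{F_j-f_j(p)\Phi_p}_2^2\leq\norm{F_j-\Phi}_2^2+\varepsilon^2.
$$
Both $\Phi$ and $\Phi_p$ lie in $L^2(\CX_{<0})$, and $\wh F_j$ is the projection of $F_j$ onto this space. Subtracting $\norm{F_j-\wh F_j}_2^2$ from both sides, we obtain
\begin{equation}\label{E:close}
\norm{\wh F_j-f_j(p)\Phi_p}_2\leq2\varepsilon\quad\text{for all $p$ outside a thin set.}
\end{equation}
Given $k\in\Z$, the function $\Phi_p$ is $\CX_{<k}$-measurable for all large $p$. As $\varepsilon$ is arbitrary, so is $\wh F_j$.

Lastly, let $U$ be the complex conjugate of $\frac12\big(\wh F_j-\E(\wh F_j\,|\,\CD)\big)$. By Lemma~\ref{L:primes}, applied to the monomials of $\Phi$, only $o(N/\log N)$ primes $p\leq N$ satisfy $|\int U\,\Phi_p\,d\mu|>\varepsilon$. The sum of their reciprocals is $o(\log\log N)$, so together with a thin set they do not exhaust $\P$. Hence some prime satisfies both \eqref{E:close} and $|\int U\,\Phi_p\,d\mu|\leq\varepsilon$, and
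$$
2\norm{U}_2^2=\int U\,\wh F_j\,d\mu\leq3\varepsilon.
$$
Thus $U=0$, which says that $\wh F_j$ is $\CD$-measurable. This proves Proposition~\ref{P:prediction}, and with it Theorems~\ref{T:weights} and \ref{T:main}.\qed

\end{document}
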